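# Almost every two-step nilpotent Lie group is Ricci-flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, del Barco and Rossi asked whether every nilpotent Lie algebra admits a Ricci-flat pseudo-Riemannian metric. We prove that the answer is yes for a Zariski-dense open set of two-step nilpotent Lie algebras of every type, and we describe all Ricci-flat metrics on a generic algebra. The description shows that the known combinatorial constructions cannot settle the question. Without any genericity assumption, we prove existence for all two-step algebras with $\dim\mathfrak g>3\dim[\mathfrak g,\mathfrak g]$, for all two-step algebras of dimension at most 14, and for all nilpotent algebras of any step whose derived algebra is small enough.

## 1. Introduction

A *metric* on a real Lie algebra is a nondegenerate symmetric bilinear form of any signature. It determines a left-invariant metric on the group.

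Indefinite Einstein solvmanifolds are constructed from nilpotent Lie algebras satisfying the nilsoliton equation [CR2], or its generalization studied by Conti, Rossi and Segnan Dalmasso [CRS]. The most basic case of both equations is $\operatorname{ric}=0$, and the existence problem is open already there.

> **Question** ([CdBR]; see also [C]). Does every nilpotent Lie algebra admit a Ricci-flat metric?

On a two-step nilpotent algebra every Einstein metric is Ricci-flat [B, CR1]. For these algebras the Question is therefore the whole existence problem for invariant Einstein metrics.

### Previous results

The answer is known to be yes in the following cases.

- Algebras of dimension $\le6$, algebras with a nice basis and centre of dimension $\ge(\dim\mathfrak g-3)/2$, two-step algebras attached to graphs, and some parabolic nilradicals (Conti–del Barco–Rossi [CdBR]).
- Algebras of dimension $\le 7$, and algebras of dimension $\le9$ with a nice basis (Conti [C], with computer assistance).
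- Algebras with large centre (Yan–Deng), and almost abelian and rank-two filiform algebras (Xiang–Yan). See the introduction of [C].
- Heisenberg algebras (Boucetta [B]), and two-step algebras attached to quivers (Mizoguchi [M]).

Lorentzian Ricci-flat metrics on two-step algebras are classified in [B, GB].

For an orthonormal basis $e_i$ with signs $\epsilon_i$, the Ricci tensor of a nilpotent Lie algebra is given by (see [CR1])
$$
2\operatorname{ric}(x,x')=\sum_{i<j}\epsilon_i\epsilon_j\,g([e_i,e_j],x)\,g([e_i,e_j],x')-\sum_i\epsilon_i\,g([x,e_i],[x',e_i]).\tag{1}
$$
The general constructions of [CdBR] and [C], by involutions, gradings and filtrations, make each of the two sums vanish.

### New results

Fix real vector spaces $V,Z$ of dimensions $n,m$, and put
$$\delta=n-m,\qquad \mathcal T=\operatorname{Hom}(\Lambda^2V,Z).$$
Each $T\in\mathcal T$ defines a Lie algebra $\mathfrak n_T=V\oplus Z$, with $Z$ central and bracket $T$ on $V$. Every two-step nilpotent Lie algebra arises in this way, with $Z$ its derived algebra. *Generic* means outside a proper real algebraic subset of $\mathcal T$.

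**Theorem A.** *For all $n$ and $m$, and generic $T\in\mathcal T$, the Lie algebra $\mathfrak n_T$ admits a Ricci-flat metric.*

For rational $T$ the metric descends to compact nilmanifolds.

**Theorem B.**

1. *If $\delta\le4$ or $\delta>m$, then every $\mathfrak n_T$ admits a Ricci-flat metric. So does every two-step nilpotent Lie algebra of dimension $\le14$, and every algebra of Heisenberg type.*
2. *A nilpotent Lie algebra $\mathfrak g$ of any step admits a Ricci-flat metric if $\dim\mathfrak g\ge2(\dim[\mathfrak g,\mathfrak g]+2)^3$.*

**Theorem C.** *For generic $T$ the following hold.*

1. *A metric on $\mathfrak n_T$ is Ricci-flat if and only if $Z^\perp$ is a subalgebra and equation (3) below holds.*
2. *If $\delta>0$, every Ricci-flat metric has at least $m-2\sqrt m$ independent parallel null vector fields.*
3. *If $100<\delta\le m/20$, then for every Ricci-flat metric neither sum in (1) vanishes identically.*

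In the range of C(3), Ricci-flat metrics exist by Theorem A, but none of them can be obtained by the constructions of [CdBR, C].

We do not settle the Question in full. In step two, any counterexample must have $5\le\delta\le m$ and lie in a proper algebraic subset of $\mathcal T$.

As in [CRS], we put the metric in a normal form and let the structure constants vary. The problem becomes that of giving two degenerate quadratic forms the same signature. We do this using linear algebra, Sard's theorem and Brouwer's fixed point theorem.

## 2. Reduction to an equality of signatures

For $h=\sum_i h_iw_i^2\in S^2V$ and $y\in S^2Z^*$, define
$$
P(h)=\sum_{i<j}h_ih_j[w_i,w_j]^2\in S^2Z,\qquad
Q(h,y)(x,x')=\sum_ih_i\,y([x,w_i],[x',w_i]).
$$
These tensors do not depend on the way $h$ is written.

Given a metric $g$ on $\mathfrak n_T$, let $y=g|_Z$. Let $h$ be the image of the dual metric $g^{-1}\in S^2\mathfrak n_T$ under the projection $x\mapsto\bar x$ to $V$. Then (1) reads
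$$
2\operatorname{ric}(x,x')=P(h)\big(g(x,\cdot)|_Z,\;g(x',\cdot)|_Z\big)-Q(h,y)(\bar x,\bar x').\tag{2}
$$

For an integer $k$, called the *level*, we always write
$$u=\delta+k,\qquad r=m-k,\qquad M=u(u-1)/2.$$
Thus $u+r=n$. A *pair of level $k$* for $T$ consists of subspaces $U\subset V$ and $Z_0\subset Z$ with
$$\dim U=u,\qquad \dim Z_0=r,\qquad [U,U]\subset Z_0.$$
We write $Y\subset Z^*$ for the annihilator of $Z_0$. It has dimension $k$.

The next proposition uses the Witt decomposition, as in [CP, B].

**Proposition 2.1.** *Given a metric $g$, let $Z_0=Z\cap Z^\perp$ and let $U$ be the projection of $Z^\perp$ to $V$.*

(a) *We have $\dim U+\dim Z_0=n$. The tensors $h$ and $y$ are nondegenerate elements of $S^2U$ and $S^2Y$, and $g$ induces an isomorphism $\varphi:V/U\to Z_0^*$. All data $(U,Z_0,h,y,\varphi)$ with these properties come from a metric.*

(b) *Suppose $[U,U]\subset Z_0$; equivalently, $Z^\perp$ is a subalgebra. Then $P(h)\in S^2Z_0$ and $Q(h,y)\in S^2(V/U)^*$, and $g$ is Ricci-flat if and only if*
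$$Q(h,y)=\varphi^*P(h).\tag{3}$$

*Proof.* Write $Z=Z_0\oplus Z_1$ and $Z^\perp=Z_0\oplus\tilde U$. There is an orthogonal decomposition
$$\mathfrak n_T=\tilde U\perp Z_1\perp(A\oplus Z_0),$$
with $A$ isotropic and dually paired with $Z_0$. The space $\tilde U$ projects isomorphically onto $U$, and only its dual metric contributes to $h$. This proves the stated properties.

Conversely, given the data, choose complements $V=U\oplus A$ and $Z=Z_0\oplus Z_1$. Take the orthogonal sum of $h^{-1}$ on $U$, $y$ on $Z_1$, and the pairing $\varphi$ on $A\oplus Z_0$.

Part (b) follows from the definitions and (2). ∎

The *signature* of a possibly degenerate quadratic form is its number of positive and of negative squares. Since $\varphi$ is arbitrary, Sylvester's law of inertia gives our existence criterion.

**Corollary 2.2.** *Suppose $T$ has a pair $(U,Z_0)$, and there are nondegenerate $h\in S^2U$ and $y\in S^2Y$ such that $P(h)$ and $Q(h,y)$ have the same signature. Then $\mathfrak n_T$ admits a Ricci-flat metric.*

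At level $0$ we have $Y=0$, and the criterion asks for $h\in S^2V$ of rank $\delta$ with $P(h)=0$.

## 3. Two applications of Sard's theorem

We use three standard facts from [BCR, §§2.8, 2.9, 9.6].

- A semialgebraic set is a finite disjoint union of Nash (that is, smooth semialgebraic) submanifolds.
- The critical values of a Nash map from a Nash manifold to $\mathcal T$ form a semialgebraic set of dimension less than $\dim\mathcal T$.
- A semialgebraic subset of $\mathcal T$ of smaller dimension lies in a proper algebraic subset.

### Proof of Theorem C

**(1)** Let
$$S(T,g)=\sum_{i<j}\epsilon_i\epsilon_j\,g([e_i,e_j],[e_i,e_j]).$$
By (1), the scalar curvature is $-S/2$, and the derivative of $S$ in a direction $\dot g$ is $2\langle\operatorname{ric},\dot g\rangle$. So both $S$ and $\partial_gS$ vanish on the semialgebraic set
$$\mathcal R=\{(T,g):\operatorname{ric}=0\}.$$

Partition $\mathcal R$ into finitely many Nash manifolds. A generic $T$ is a regular value of all their projections to $\mathcal T$. Take such a $T$, and let $(T,g)\in\mathcal R$. Every $\dot T\in\mathcal T$ lifts to a tangent vector $(\dot T,\dot g)$ of the manifold containing $(T,g)$. Differentiating $S=0$ along this vector gives $\partial_TS(\dot T)=0$.

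Diagonalize $h=\sum h_iw_i^2$ and $y=\sum y_a\zeta_a^2$ in bases of $U$ and $Y$. Then
$$S=\sum_{a}\sum_{i<j}y_ah_ih_j\;\zeta_a\big(T(w_i,w_j)\big)^2 .$$
The coefficients are nonzero, and the $\zeta_a(T(w_i,w_j))$ are independent linear functions of $T$. Since $\partial_TS=0$, they all vanish at $T$. Thus $[U,U]\subset Z_0$, and Proposition 2.1(b) finishes the proof.

**(2)** At level $k$, the choices of $(U,Z_0)$ form a manifold of dimension $r(u+k)$. The inclusion $[U,U]\subset Z_0$ imposes $kM$ independent linear conditions on $T$. So a generic $T$ has pairs only at levels where $kM\le r(u+k)$. As $u>k$, this gives
$$k^2\le k(u-1)\le4r\le 4m.\tag{4}$$
Hence $\dim Z_0\ge m-2\sqrt m$. Elements of $Z_0$ are null, central and orthogonal to all brackets. By the Koszul formula they are parallel.

**(3)** If either sum in (1) vanishes for a Ricci-flat metric, then both do, and $P(h)=0$. Fix $(U,Z_0,h)$. The equation $P(h)=0$ says that the $r$ components of the bracket $\Lambda^2U\to Z_0$ span an isotropic subspace of the nondegenerate space $\Lambda^2U^*$.

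Let $d\le\min(r,M/2)$ be the dimension of this subspace. Isotropic $d$-planes depend on at most $d(M-d)-d(d+1)/2$ parameters. So the condition on $T$ has codimension at least
$$(r-d)(M-d)+\tfrac12d(d+1)\ \ge\ \tfrac14\,r\min(r,M).$$
For the inequality, use $d\le M/2\le r/2$ if $M\le r$, and $(r-d)^2+d^2/2\ge r^2/3$ if $M\ge r$.

By (4) and $\delta>100$ we have $k\le m/25$. Hence $u\le 0.09\,m$, $r\ge0.96\,m\ge10u$ and $M\ge50u$. The codimension is therefore at least $2.5\,ru$.

The data $(U,Z_0,h)$ depend on only $r(u+k)+u(u+1)/2\le2.1\,ru$ parameters. So a generic $T$ admits no such data. ∎

### A genericity lemma

The group $G=GL(V)\times GL(Z)$ acts on $\mathcal T$, and points in one orbit define isomorphic Lie algebras.

**Lemma 3.1.** *Let $\mathcal W\subset\mathcal T$ be a linear subspace with $G\cdot\mathcal W=\mathcal T$. Let $\mathcal W^\circ\subset\mathcal W$ be nonempty and Zariski open. For generic $T$ there is a smooth map $\Delta\mapsto T_\Delta$, defined near $0\in\mathcal T$, such that*
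$$T_\Delta\in G\cdot T,\qquad T_\Delta\in\Delta+\mathcal W^\circ .$$

*Proof.* Let $\pi:G\times\mathcal W\to\mathcal T$ be the action map. Partition $G\times(\mathcal W\setminus\mathcal W^\circ)$ into finitely many Nash submanifolds; each has positive codimension. A generic $T$ is a regular value of $\pi$ and of its restrictions to these submanifolds.

Then $\pi^{-1}(T)$ is a nonempty manifold that meets each submanifold in a set of smaller dimension. So it contains a point $(\gamma_0,T_0)$ with $T_0\in\mathcal W^\circ$.

Regularity at this point says that the map $G\to\mathcal T/\mathcal W$, $\gamma\mapsto\gamma T_0$, is a submersion at the identity. Choose a smooth local section through the identity, and let $T_\Delta=\gamma(\Delta)T_0$, where $\gamma(\Delta)$ is the value of the section at the class of $\Delta$. For small $\Delta$, the element $T_\Delta-\Delta$ of $\mathcal W$ lies in $\mathcal W^\circ$. ∎

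## 4. Proof of Theorem B

**Lemma 4.1.** *If $\delta\ge1$, then for every $T$ there are a subspace $V'\subset V$ and a nonzero $v\in V'$ such that*
$$[v,V']=[V',V'],\qquad \dim\{c\in V':[v,c]=0\}\ge\delta .$$

*Proof.* Call a subspace $V'$ *good* if, for every $x\in V'$, the space $C(x)=\{c\in V':[x,c]=0\}$ has dimension at least $\delta$. The space $V$ is good. Let $V'$ be a minimal good subspace.

Call $x\in V'$ *regular* if $\operatorname{ad}x|_{V'}$ has maximal rank. The classical maximal rank argument shows that
$$[V',C(x)]\subset[x,V']\qquad\text{for regular }x.\tag{5}$$
Indeed, if $c\in C(x)$ and $[w,c]\notin[x,V']$, then $\operatorname{ad}(x+tw)$ has larger rank for small $t\ne0$.

Fix a regular $v\neq0$ and put
$$V''=\{x\in V':[x,V']\subset[v,V']\}.$$
This subspace contains $v$, so regular elements are dense in it. For regular $x\in V''$ we have $[x,V']=[v,V']$, so $C(x)\subset V''$ by (5). By semicontinuity of rank, $V''$ is good. Minimality gives $V''=V'$. ∎

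In the rest of this section, write $Z'=[V',V']$ and $C=C(v)$.

### Proof of B(1)

If $\delta\le0$, apply Corollary 2.2 with $U=0$.

Let $\delta\ge1$. Choose independent vectors $v,c_1,\dots,c_{\delta-1}\in C$ and a right inverse $\sigma:Z'\to V'$ of $\operatorname{ad}v$. For $\xi\in(Z')^{\delta-1}$ and $\varepsilon>0$ put
$$h=-\varepsilon^{-2}v^2+\sum_i(c_i+\varepsilon\sigma\xi_i)^2 .$$
Since $V'=C\oplus\sigma Z'$, this tensor has rank $\delta$. Moreover
$$P(h)=J(\varepsilon\xi)-\sum_i\xi_i^2,\qquad\text{where}\quad J(\eta)=\sum_{i<j}[c_i+\sigma\eta_i,\;c_j+\sigma\eta_j]^2\in S^2Z'.$$

There is a continuous self-map $\Phi$ of $(Z')^{\delta-1}$ with $J(\eta)=\sum_i\Phi_i(\eta)^2$:

- If $\delta>m$, fix a basis of $Z'$ and take the columns of the positive semidefinite square root of $J(\eta)$, padded with zeros.
- If $\delta\le4$, take the $\binom{\delta-1}2\le\delta-1$ brackets in $J(\eta)$, padded with zeros.

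Let $\rho>0$ bound $|\Phi|$ on the unit ball, and take $\varepsilon=1/\rho$. Then $\xi\mapsto\Phi(\varepsilon\xi)$ maps the ball of radius $\rho$ to itself. At a Brouwer fixed point we have $P(h)=0$, and Corollary 2.2 applies at level $0$.

The remaining range $5\le\delta\le m$ forces $n+m\ge15$. This proves the claim about dimension $\le14$.

For an algebra of Heisenberg type, $V$ is a module over the Clifford algebra on $m$ anticommuting skew complex structures $J_a$, and the bracket has components $\langle J_a\cdot,\cdot\rangle$. Irreducible modules have dimension $8,8,8,16$ for $m=5,6,7,8$, and dimension greater than $2m$ for $m\ge9$. So only $(n,m)=(16,8)$ remains. There $J_1\cdots J_8$ is a symmetric involution anticommuting with each $J_a$. Its $+1$-eigenspace $U$ is abelian of dimension $8=\delta$, so $P(h)=0$ for all $h\in S^2U$. ∎

### Proof of B(2)

Let $Z=[\mathfrak g,\mathfrak g]$, $m=\dim Z$ and $N=\dim\mathfrak g$. Define $P$ on $S^2\mathfrak g$ by the same formula as before. By (1), it suffices to find a nondegenerate $h\in S^2\mathfrak g$ such that $P(h)=0$ and $Z$ is isotropic for $h^{-1}$.

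Apply Lemma 4.1 to the bracket on a complement $V$ of $Z$. This gives $\dim V'\ge\dim C\ge N-2m$. Make the following choices.

- Let $X\supset Z$ be a complement of $V'$ in $\mathfrak g$, with basis $x_1,\dots,x_p$. Then $p\le2m$.
- Let $H=\{w\in V':[w,X]=0\}$. It has codimension at most $2m^2$ in $V'$.
- Choose $b_1,\dots,b_q\in V'$ such that the $[v,b_i]$ form a basis of $Z'$, and choose independent $v,c_1,\dots,c_q\in C$.
- Choose $B\subset V'$ containing $v$ and all $b_i,c_i$, with $B+H=V'$ and $\dim B\le2m^2+2m+1$.
- Choose $x_1',\dots,x_p'\in H$ that are independent modulo $B$, and commute with $B$ and with each other.

The last vectors can be chosen one at a time, because
$$2m^2+(m+1)(\dim B+p-1)\le 2m^3+8m^2+4m<\dim V' .$$

Complete $v,b_i,c_i$ to a basis of $B$. Then complete this basis and the $x_a'$ to a basis of $V'$, using vectors of $H$. Let $h_0$ be the sum of the squares of all vectors added in these two completions. For $\Xi\in S^2\operatorname{span}(b_i)$ and $t\ne0$ put
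$$h'=\sum_ib_ic_i+\Xi+h_0,\qquad h=v^2+th'+\sum_ax_ax_a' .$$
The tensor $h$ is nondegenerate, and $X$ is isotropic for $h^{-1}$.

The polarization of $P$, evaluated on $x_ax'_a$ and $ww'$, is a multiple of
$$[x_a,w][x_a',w']+[x_a,w'][x_a',w].$$
This vanishes if $w,w'\in B$, if $w,w'\in H$, or if $ww'=x_bx_b'$. Therefore
$$P(h)=P(v^2+th')=t\big((\operatorname{ad}v)_*h'+tP(h')\big)\in S^2Z' .$$
The map $\Xi\mapsto(\operatorname{ad}v)_*\Xi$ is an isomorphism onto $S^2Z'$. So the expression in parentheses has a nondegenerate zero in $\Xi$ at $t=0$. By the implicit function theorem it has a zero for small $t\ne0$. ∎

## 5. Solutions with $h$ definite

**Proposition 5.1.** *Suppose every $T$ has a pair of level $k$, and $\min(M,r)=\min(ku,r)$. Then $\mathfrak n_T$ admits a Ricci-flat metric for generic $T$.*

*Proof.* Fix $U$ and $Z_0$, and let $\mathcal W=\{T:[U,U]\subset Z_0\}$. By hypothesis $G\cdot\mathcal W=\mathcal T$. Each $T\in\mathcal W$ induces maps
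$$\Lambda^2U\to Z_0,\qquad U\otimes Y\to(V/U)^*,$$
and these can be prescribed arbitrarily. By Lemma 3.1 we may assume that both have maximal rank.

Take $h$ and $y$ positive definite. Then $P(h)$ and $Q(h,y)$ are positive semidefinite, of ranks $\min(M,r)$ and $\min(ku,r)$. Apply Corollary 2.2. ∎

**Lemma 5.2.** *Let $0\le k\le m$ and $u\geq1$. Every $T$ has a pair of level $k$ in each of the following cases:*

(a) $r\ge k(u-1)$;

(b) $k\ge2$, $u\ge2k+1$ and $r\ge k(u-2)$.

*Proof.* (a) Fix any $Z_0$ and choose a basis of $U$ one vector at a time. Each new vector must satisfy at most $k(u-1)\le r$ linear conditions. The solution space has dimension at least $n-r=u$, so the process reaches $u$ vectors.

(b) We choose forms $\zeta_a\in Z^*$ and subspaces $U_j\subset L_j\subset V$, with $\dim U_j=j$, such that all forms chosen so far vanish on $[U_j,L_j]$. These forms induce skew forms on $L_j/U_j$. Put $d_j=\dim L_j/U_j$.

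A *step* adds a vector $x\in L_j\setminus U_j$ to $U_j$, and cuts $L_j$ down by the equations $\zeta_a([x,\cdot])=0$. A step is possible whenever $d_j\ge1$. We proceed in three stages.

1. Start with two independent forms $\zeta_1,\zeta_2$, with $U_0=0$, and with $d_0\ge n-1$ odd. Make $k+1$ steps, each time choosing $x$ in the kernel of the skew form induced by $\zeta_1$. This kernel is nonzero since $d_j$ is odd. Each step lowers $d_j$ by at most $2$, and we shrink $L_{j+1}$ so that it drops by exactly $2$.

2. The annihilator of $[U_{k+1},U_{k+1}]$ has dimension at least $m-\binom{k+1}2\ge k$, because $r\ge k(2k-1)$. Extend $\zeta_1,\zeta_2$ to independent forms $\zeta_1,\dots,\zeta_k$ in this annihilator. Cut $L_{k+1}$ down so that the new forms vanish on $[U_{k+1},L_{k+1}]$. This lowers $d_{k+1}$ by at most $(k-2)(k+1)$.

3. Make $u-k-2$ further steps, each lowering $d_j$ by at most $k+1$.

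The total loss is at most $(k+1)(u-2)$. So throughout the process
$$d_j\ge n-1-(k+1)(u-2)=r-k(u-2)+1\ge1 .$$
All the steps are therefore possible, and one more step gives $U$ of dimension $u$. Take $Z_0=\bigcap_a\ker\zeta_a$. ∎

## 6. Solutions with $h$ Lorentzian

When $ku<\min(M,r)$, the rank of $Q$ is smaller than the typical rank of $P$. The next construction lowers the rank of $P$ by exactly the amount needed.

**Proposition 6.1.** *Suppose $0\le k\le\delta-2$, and $s=r-ku$ satisfies $0\le s\le\delta-1$. Then $\mathfrak n_T$ admits a Ricci-flat metric for generic $T$.*

*Proof.* We have $u\ge2k+2$. Split $\{1,\dots,u-1\}$ into
$$I_1=\{1,\dots,k\},\qquad I_2=\{k+1,\dots,2k+1\},\qquad I_3=\{2k+2,\dots,u-1\}.$$
Divide the two-element subsets of $\{0,\dots,u-1\}$ into three classes.

| Class | Subsets | Number |
|---|---|---|
| leading | $\{0\}\times I_1$; inside $I_1\cup I_2$; $I_1\times I_3$ | $k+k(2k+1)+k(u-2k-2)=ku$ |
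| correcting | $\{0\}\times(I_2\cup I_3)$ | $u-1-k=\delta-1$ |
| error | $I_2\times I_3$; inside $I_3$ | the rest |

The leading brackets will give $P$ the required signature. The correcting brackets will cancel the extra rank caused by the error brackets.

Fix a basis $e_0,\dots,e_{n-1}$ of $V$, and let $U=\operatorname{span}(e_0,\dots,e_{u-1})$. Fix $Z_0=E\oplus F\subset Z$, with $\dim E=ku$ and $\dim F=s$. Let $\mathcal W$ be the space of brackets satisfying:

- $[U,U]\subset Z_0$;
- $[e_i,e_j]\in E$ for leading $\{i,j\}$;
- $[e_0,e_j]=0$ for $j\in I_2$, and $[e_0,e_j]\in E$ for $j\in I_3$.

**Step 1: $G\cdot\mathcal W=\mathcal T$.** Given $T$, we construct independent vectors $e_0,\dots,e_{u-1}$ and subspaces $E\subset Z_0$ with these properties.

Take any $e_0\ne0$. Its centralizer in $V$ has dimension at least $\delta\ge k+2$, so we can choose the $e_j$, $j\in I_2$, inside it. Choose the $e_i$, $i\in I_1$, subject only to independence. At most $k(2k+2)$ brackets among these $2k+2$ vectors are nonzero. Choose a subspace $E_{2k+2}$ of dimension $k(2k+2)$ containing them, and a subspace $Z_0\supset E_{2k+2}$ of dimension $r$.

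Suppose that $e_0,\dots,e_{j-1}$ and $E_j\subset Z_0$ have been chosen, with $\dim E_j=kj$ and $j<u$. Consider the conditions
$$[e_0,x]\in E_j,\qquad [e_i,x]\in Z_0\quad(1\le i\le j-1).$$
They amount to $(m-kj)+k(j-1)=r$ linear equations. Their solution space has dimension at least $u>j$, so it contains a new independent vector $e_j$. Choose $E_{j+1}\subset Z_0$ of dimension $k(j+1)$, containing $E_j$ and the $[e_i,e_j]$ for $i\in I_1$. At the end put $E=E_u$.

**Step 2: genericity.** Fix a basis $\zeta_1,\dots,\zeta_k$ of $Y$. Define $\mathcal W^\circ$ by two conditions:

(i) the $ku$ leading brackets form a basis of $E$;

(ii) the $ku$ covectors $\zeta_a([\,\cdot\,,e_i])$, for $1\le a\le k$ and $0\le i<u$, are independent in $(V/U)^*$.

These vectors and covectors can be prescribed freely in $\mathcal W$, and $\dim V/U=r\ge ku$. So $\mathcal W^\circ$ is nonempty and Zariski open. For generic $T$, Lemma 3.1 provides a family $T_\Delta$ on a compact neighbourhood $\mathcal N$ of $0$.

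**Step 3: the ansatz.** Let $0<\varepsilon\le1$. Let $\xi$ be an $s\times(\delta-1)$ matrix, with columns $\xi_j\in F\cong\mathbb R^s$ indexed by $I_2\cup I_3$. Define $\Delta=\Delta(\varepsilon,\xi)$ by
$$\Delta(e_0,e_j)=\varepsilon^3\xi_j\quad(j\in I_2),\qquad \Delta(e_0,e_j)=\varepsilon\,\xi_j\quad(j\in I_3),$$
with all other basis brackets zero. Assume for now that $\Delta\in\mathcal N$, and use the bracket $T_\Delta$. Then $(U,Z_0)$ is a pair, and (i) and (ii) hold.

Put
$$w_0=\varepsilon^{-1}e_0,\qquad 
w_i=\begin{cases}\varepsilon^{-2}e_i&i\in I_1,\\ e_i&i\in I_2,\\ \varepsilon^2e_i&i\in I_3,\end{cases}
\qquad h=-w_0^2+\sum_{i\ge1}w_i^2,\qquad y=\sum_a\zeta_a^2 .$$
By (ii), $Q(h,y)$ has signature $(ku-k,\,k)$. We must give $P(h)$ the same signature.

Each leading bracket $[w_i,w_j]$ equals $[e_i,e_j]$ times a factor at least $1$. Use these $[w_i,w_j]$ as the basis of $E$. The coordinate functionals of this basis are uniformly bounded, by compactness of $\mathcal N$. The leading brackets contribute to $P(h)$ a diagonal matrix $\Lambda$ with entries $\pm1$ and signature $(ku-k,\,k)$.

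The other brackets are as follows.

- Error brackets are $O(\varepsilon^2)$.
- For $j\in I_2$, $[w_0,w_j]=\varepsilon^2\xi_j$.
- For $j\in I_3$, $[w_0,w_j]$ is $\varepsilon^2\xi_j$ plus an $O(\varepsilon)$ vector in $E$.

List the error brackets and then the correcting brackets as columns. Their $E$-coordinates form a matrix $X=O(\varepsilon)$. Their $F$-coordinates form a matrix $\varepsilon^2D$, where $D=(B\ \ \xi)$ and $B=O(1)$. These bounds are uniform for $\Delta\in\mathcal N$. With $\Sigma=\operatorname{diag}(I,-I)$ in the same block sizes,
$$
P(h)=\begin{pmatrix}\Lambda+X\Sigma X^t&\varepsilon^2X\Sigma D^t\\ \varepsilon^2D\Sigma X^t&\varepsilon^4D\Sigma D^t\end{pmatrix}.
$$

For small $\varepsilon$ the upper left block is nondegenerate, with the signature of $\Lambda$. So it suffices to make its Schur complement vanish. That complement is $\varepsilon^4D\Theta D^t$, where
$$
\Theta=\Sigma-\Sigma X^t(\Lambda+X\Sigma X^t)^{-1}X\Sigma=\begin{pmatrix}\Theta_1&\Theta_2\\\Theta_2^t&-\Theta_3\end{pmatrix}=\Sigma+O(\varepsilon^2).
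$$

**Step 4: the fixed point.** For small $\varepsilon$, the matrices $\Theta_1$ and $\Theta_3$ are uniformly close to the identity. After completing the square, the equation $D\Theta D^t=0$ becomes
$$
(\xi-B\Theta_2\Theta_3^{-1})\,\Theta_3\,(\xi-B\Theta_2\Theta_3^{-1})^t=H,\qquad H:=B(\Theta_1+\Theta_2\Theta_3^{-1}\Theta_2^t)B^t .
$$
The $s\times s$ matrix $H$ is positive semidefinite. Since $s\le\delta-1$, we can pad $H^{1/2}$ with zero columns to an $s\times(\delta-1)$ matrix. The equation then holds whenever
$$
\xi=\Phi_\varepsilon(\xi):=B\Theta_2\Theta_3^{-1}+\big(H^{1/2}\ \ 0\big)\,\Theta_3^{-1/2}.
$$

The map $\Phi_\varepsilon$ is continuous in $\xi$. For small $\varepsilon$ and $\Delta(\varepsilon,\xi)\in\mathcal N$, it is bounded by a constant $\rho$ independent of $\varepsilon$ and $\xi$. Decrease $\varepsilon$ so that $\Delta(\varepsilon,\xi)\in\mathcal N$ for all $|\xi|\le\rho$. Then $\Phi_\varepsilon$ maps this ball to itself, and Brouwer's theorem gives a fixed point.

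At the fixed point, $P(h)$ and $Q(h,y)$ have the same signature. Corollary 2.2 gives a Ricci-flat metric on $\mathfrak n_{T_\Delta}\cong\mathfrak n_T$. ∎

One boundary case needs a separate argument.

**Proposition 6.2.** *If $\delta=m\ge5$, then $\mathfrak n_T$ admits a Ricci-flat metric for generic $T$.*

*Proof.* Suppose $m=5$. The Pfaffian of $\zeta\circ T$ is a quintic form in $\zeta\in Z^*$, so it has a nontrivial real zero. A degenerate skew form on $\mathbb R^{10}$ vanishes on a $6$-dimensional subspace. So every $T$ has a pair of level $1$, with $u=6$ and $r=4$. Proposition 5.1 applies.

Suppose $m\ge6$. Let $U=\operatorname{span}(e_0,\dots,e_{m-1})$ and $\mathcal W=\{T:[e_0,U]=0\}$. Centralizers in $V$ have dimension at least $\delta=m$, so $G\cdot\mathcal W=\mathcal T$. Define elements of $S^2Z$ by
$$\Gamma=\sum_{1\le i<j\le m-2}[e_i,e_j]^2,\qquad \Gamma'=\sum_{i=1}^{m-2}[e_i,e_{m-1}]^2 .$$

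Let $\mathcal W^\circ$ be the set where $\det(\Gamma-\tau\Gamma')$ has degree $m-2$ in $\tau$, with simple nonzero roots. It is Zariski open. It is nonempty because the brackets involved can be prescribed freely and $\binom{m-2}2\ge m$. Take the family $T_\Delta$ given by Lemma 3.1.

For $T_0$, the form $\Gamma$ is positive definite. In a suitable basis,
$$\Gamma-\tau\Gamma'=\operatorname{diag}(1-\tau\nu_1,\dots,1-\tau\nu_{m-2},1,1),\qquad \nu_1>\dots>\nu_{m-2}>0 .$$
At $\tau_0=1/\nu_2$ this has signature $(m-2,1)$. Hence
$$\Gamma-\tau_0\Gamma'=\sum_{i=1}^{m-2}(\xi^0_i)^2-\tau_0(\xi^0_{m-1})^2,$$
where $\xi_1^0,\dots,\xi^0_{m-1}$ is a basis of a hyperplane $\ker f\subset Z$.

Set $\Delta(e_0,e_i)=\varepsilon\xi_i$ for $1\le i\le m-1$, with all other basis brackets zero. Put
$$h=-\varepsilon^{-2}e_0^2+\sum_{i=1}^{m-2}e_i^2-\tau e_{m-1}^2 .$$
For the bracket $T_\Delta$ we get
$$P(h)=\Gamma(T_\Delta)-\tau\Gamma'(T_\Delta)-\sum_{i=1}^{m-2}\xi_i^2+\tau\xi_{m-1}^2 .$$

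The right side is smooth in $(\varepsilon,\xi,\tau)$, including at $\varepsilon=0$, and it vanishes at $(0,\xi^0,\tau_0)$. At that point its derivative in $\xi$ has image $\{A\in S^2Z:A(f,f)=0\}$. Its derivative in $\tau$, evaluated on $(f,f)$, is
$$-\Gamma'(f,f)=-\Gamma(f,f)/\tau_0\ne0.$$
So the derivative in $(\xi,\tau)$ is surjective. By the implicit function theorem, $P(h)=0$ has a solution with $\varepsilon\ne0$ and $\tau>0$. This $h$ has rank $m=\delta$, and Corollary 2.2 applies at level $0$. ∎

## 7. Proof of Theorem A

By Theorem B(1) and Proposition 6.2, we may assume $5\le\delta<m$. At level $k$, the number $r-ku$ equals
$$s_k=m-k(\delta+k+1).$$
Let $k$ be the largest integer in $\{0,\dots,\delta-1\}$ with $s_k\ge0$. There are three cases.

**Case 1: $k=\delta-1$.** Then $u=2k+1$, so $M=ku$. Pairs of level $k$ exist by Lemma 5.2(a), and Proposition 5.1 applies.

**Case 2: $k\le\delta-2$ and $s_k\le\delta-1$.** Proposition 6.1 applies.

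**Case 3: $k\le\delta-2$ and $s_k\ge\delta$.** We work at level $K=k+1$, so now $u=\delta+K\ge2K+1$ and $r=m-K$. We have $s_K=s_k-\delta-2K\geq -2K$, and $s_K<0$ by maximality of $k$. Thus
$$K(u-2)\le r<Ku\le M .$$
In particular $\min(M,r)=\min(Ku,r)=r$.

If $K\ge2$, pairs of level $K$ exist by Lemma 5.2(b). If $K=1$, then $r=m-1\ge\delta=u-1$, and they exist by Lemma 5.2(a). Proposition 5.1 applies in both cases. ∎

## References

[B] M. Boucetta, *Ricci flat left invariant Lorentzian metrics on 2-step nilpotent Lie groups*, arXiv:0910.2563.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[C] D. Conti, *The Ricci-flatness that lurks in weight*, arXiv:2403.00697.

[CdBR] D. Conti, V. del Barco, F. A. Rossi, *Diagram involutions and homogeneous Ricci-flat metrics*, Manuscripta Math. (2021), arXiv:1908.05975.

[CP] L. A. Cordero, P. E. Parker, *Pseudoriemannian 2-step nilpotent Lie groups*, arXiv:math/9905188.

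[CR1] D. Conti, F. A. Rossi, *Einstein nilpotent Lie groups*, arXiv:1707.04454.

[CR2] D. Conti, F. A. Rossi, *Indefinite nilsolitons and Einstein solvmanifolds*, arXiv:2105.09209.

[CRS] D. Conti, F. A. Rossi, R. Segnan Dalmasso, *A construction of Einstein solvmanifolds not based on nilsolitons*, arXiv preprint, December 2023.

[GB] M. Guediri, M. Bin-Asfour, *Ricci-flat left-invariant Lorentzian metrics on 2-step nilpotent Lie groups*, Arch. Math. (Brno) 50 (2014), 171–192.

[M] F. Mizoguchi, *Two-step nilpotent Lie algebras obtained by quivers and geometric structures*, arXiv:2610.25883.
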